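# A ROOTED INDUCTION FOR POSITIVE ASSOCIATION IN THE FRACTIONAL FUZZY POTTS MODEL

Claude

*Autonomous unpublished manuscript*

Giving independent $\pm1$ spins to the clusters of a random cluster configuration produces a *fractional fuzzy Potts measure*. Kahn and Weininger [*Ann. Probab.* **35** (2007) 2038–2043] proved that these measures are positively associated when $q\ge1$. We give a short proof directly from the definitions. The cluster of one vertex is assigned a third, highest value, and the inductive hypothesis then does the work of both the lattice condition and the exploration coupling in the original argument. We also show that the theorem fails for every $q<1$, contrary to a conjecture in that paper.

## 1. Introduction

Let $G=(V,E)$ be a finite graph, with loops and multiple edges allowed. For $q>0$ and $p=(p_e)\in(0,1)^E$, the *random cluster measure* on $\{0,1\}^E$ is

$$\phi(\eta)\propto q^{k(\eta)}\prod_{e\in E}p_e^{\eta_e}(1-p_e)^{1-\eta_e}.$$

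Here $e$ is *open* if $\eta_e=1$, and $k(\eta)$ counts the *clusters*, that is, the components of the graph formed by $V$ and the open edges.

Fix $\alpha\in(0,1)$. Having drawn $\eta$ from $\phi$, give each cluster, independently, spin $1$ with probability $\alpha$ and spin $-1$ otherwise. Let $\sigma_v$ be the spin of the cluster containing $v$. The law of $\sigma=(\sigma_v)_{v\in V}$ is the *fractional fuzzy Potts measure*.

A random vector $X$ taking finitely many values (or its law) is *positively associated* (PA) if $\mathbf E fg\ge\mathbf Ef\,\mathbf Eg$ whenever $f$ and $g$ are increasing, meaning coordinatewise nondecreasing, functions of $X$. Our purpose is to give a simpler proof of the following result.

**Theorem 1** (Kahn and Weininger [8]). *If $q\ge1$, then $\sigma$ is positively associated, for all $G$, $p$ and $\alpha$.*

The case $\alpha q,(1-\alpha)q\ge1$ is due to Häggström [5], and the case $q=1$ to Häggström and Schramm (see [6]). The only earlier proof of the full statement that we know of is the one in [8]. It conditions on the spin of a vertex $x$ and then on an edge at $x$. The main work, Lemma 2 of [8], is to show that given $\sigma_x=1$, opening this edge stochastically increases $\sigma$. That lemma is proved by coupling two random cluster measures along an adaptive exploration of the cluster of $x$. The lattice condition of [3] keeps the two configurations ordered, and the spatial Markov property makes them agree off the explored cluster.

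All of this can be dropped if one proves slightly more. Fix a *root* $x\in V$ and set

$$\tau_v=\begin{cases}2&\text{if $v$ is in the cluster of $x$,}\\ \sigma_v&\text{otherwise.}\end{cases}$$

**Theorem 2.** *If $q\ge1$, then $\tau$ is positively associated, for all $G$, $x$, $p$ and $\alpha$.*

The reason this is easier is that opening an edge $xy$ has only two effects. It raises some coordinates of $\tau$ to $2$, and it reweights the measure by an increasing function of $\tau_y$. Positive association on the graph without that edge therefore gives the required comparison at once. No correlation inequality, not even that of Harris, is assumed.

The outer scheme of our proof is that of [8]: the choice of what to condition on, the use of spin reversal, and Lemma 1 below. Deducing stochastic domination from positive association and an increasing density is also standard (see [4]). What we add is the third value, which lets the induction supply its own domination step. Wu and Yang [9, Section 5] recently used deletion and contraction at a root, also with colored clusters, for a different inequality; their argument uses the FKG inequality.

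Section 2 contains the whole proof. Section 3 consists of supplementary remarks, including the counterexample for $q<1$.

## 2. Proof of Theorems 1 and 2

By definition, if $X$ is PA, then so are $-X$ and any vector of increasing functions of $X$. Write $\mu f$ for the mean of $f$ under $\mu$, and say that $\mu_1$ *dominates* $\mu_0$ if $\mu_1f\ge\mu_0f$ for all increasing $f$.

**Lemma 1.** *If $\mu_0$ and $\mu_1$ are PA and $\mu_1$ dominates $\mu_0$, then $\mu=\lambda\mu_1+(1-\lambda)\mu_0$ is PA for each $\lambda\in[0,1]$.*

*Proof.* For increasing $f$ and $g$, all three terms are nonnegative in

$$\operatorname{Cov}_\mu(f,g)=\lambda\operatorname{Cov}_{\mu_1}(f,g)+(1-\lambda)\operatorname{Cov}_{\mu_0}(f,g)+\lambda(1-\lambda)(\mu_1f-\mu_0f)(\mu_1g-\mu_0g).\qquad\square$$

**Lemma 2.** *Fix $G$, $x$, $p$ and $q$. If $\tau$ is PA for every $\alpha$, then so is $\sigma$.*

*Proof.* Let $\sigma^\pm$ be $\tau$ with each $2$ replaced by $\pm1$. Since $\sigma_x$ is independent of $\tau$, the law of $\sigma$ is a mixture of the laws of $\sigma^+$ and $\sigma^-$. The vector $\sigma^+$ is increasing in $\tau$, hence PA. So is $\sigma^-$, because $-\sigma^-$ has the law of $\sigma^+$ with $1-\alpha$ in place of $\alpha$. As $\sigma^+\ge\sigma^-$, Lemma 1 applies. $\square$

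*Proof of Theorems 1 and 2.* By Lemma 2 it is enough to prove Theorem 2. We induct on $|V|+|E|$.

Suppose first that no edge meets $x$. If $V=\{x\}$, then $\tau$ is constant. Otherwise $\tau$ consists of the constant $\tau_x$ and a fractional fuzzy Potts configuration on $G-x$, which is PA by the inductive hypothesis (with any root) and Lemma 2.

Now let $e=xy$ be an edge, possibly a loop, and write $\mathbf E_i$ for expectation given $\eta_e=i$. By the formula for $\phi$, conditioning on $\eta_e=0$ or $\eta_e=1$ gives the model on the deletion $G-e$ or the contraction $G/e$, respectively. In the latter, the merged vertex is the root. Both conditional laws of $\tau$ are thus PA by induction, and by Lemma 1 it remains to show that $\mathbf E_1f\ge\mathbf E_0f$ for each increasing function $f$ of $\tau$.

For $\eta$ with $\eta_e=0$, let $\eta^e$ be $\eta$ with $e$ opened. Opening $e$ joins the cluster of $y$ to that of $x$, if they were distinct, and changes no other cluster. This has two consequences. First, since $2$ is the highest value, the function $F(\eta)=\mathbf E[f\mid\eta]$ satisfies

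$$F(\eta^e)\ge F(\eta).\tag{1}$$

Second,

$$\phi(\eta^e)=\frac{p_e}{1-p_e}\,h(\eta)\,\phi(\eta),\qquad\text{where }h(\eta)=\begin{cases}1&\text{if $y$ is in the cluster of $x$ in $\eta$,}\\ 1/q&\text{otherwise.}\end{cases}\tag{2}$$

The first case in (2) is the event $\{\tau_y=2\}$, so, as $q\ge1$, *$h$ is an increasing function of $\tau$*. Summing over $\eta$ with $\eta_e=0$, we get

$$\mathbf E_1f=\frac{\sum\phi(\eta^e)F(\eta^e)}{\sum\phi(\eta^e)}\ \ge\ \frac{\sum\phi(\eta)h(\eta)F(\eta)}{\sum\phi(\eta)h(\eta)}=\frac{\mathbf E_0\,hf}{\mathbf E_0\,h}\ \ge\ \mathbf E_0f.\tag{3}$$

The first inequality comes from (1) and (2), and the second is the inductive hypothesis for $G-e$. $\square$

## 3. Further remarks and a question

**A.** Kahn and Weininger observe that their proof needs only two properties of $\phi$:

(i) the lattice condition $\phi(\eta)\phi(\xi)\le\phi(\eta\wedge\xi)\phi(\eta\vee\xi)$;

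(ii) for each $S\subseteq V$, the configurations inside $S$ and inside $V\setminus S$ are independent given that no open edge joins these sets.

Our argument also extends to every strictly positive $\phi$ with these properties, both of which survive deletion and contraction. Identify $\eta$ with its set of open edges, let $K$ be the set of open edges in the cluster of $x$, and run the induction for the pair $(\tau,K)$. Only (2) and (3) change. For $\eta\ni e$, the ratio $r=\phi(\eta\setminus e)/\phi(\eta)$ equals $\phi(K\setminus e)/\phi(K)$ by (ii), and is therefore decreasing in $K$ by (i). So (1) and the inductive hypothesis for $G/e$ give

$$\mathbf E_0f\le\frac{\mathbf E_1\,rf}{\mathbf E_1\,r}\le\mathbf E_1f.$$

**B.** It is tentatively conjectured in [8] that Theorem 1 remains true for $q<1$. In fact the hypothesis $q\ge1$ is sharp. Our example is built from bundles of paths of length two. Such a bundle, which goes back to Dilworth and Greene [2], is used in [8] to show that the coupling lemma there fails for small $q$.

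**Proposition 3.** *For any $q,\alpha,p\in(0,1)$ there is a graph on which, with $p_e=p$ for all $e$, the vector $\sigma$ is not PA.*

*Proof.* We first find increasing events that are negatively correlated given $\sigma_x=1$, and then remove the conditioning by the familiar device of taking powers.

Let $H$ consist of vertices $x,u,v$, the edge $uv$, a bundle of $m$ paths of length two from $x$ to $u$, and another such bundle from $x$ to $v$, all $2m$ midpoints being new and distinct. Let $A$ be the event that $u$ and all midpoints of its bundle have spin $1$. Define $B$ likewise for $v$, and put

$$\rho=\frac{\Pr(AB\mid\sigma_x=1)}{\Pr(A\mid\sigma_x=1)\Pr(B\mid\sigma_x=1)}.$$

Set $w=p/(1-p)$ and $\beta=\alpha q$. Up to normalization, $\phi$ gives weight $w$ to each open edge and $q$ to each cluster not containing $x$. Requiring such a cluster to have spin $1$ changes its weight to $\beta$.

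If an isolated midpoint has weight $c$, then a path contributes $w^2$ when both its edges are open and a total of $c+2w$ otherwise. Call a bundle *crossed* if one of its paths is open. The ratio of its uncrossed weight to its crossed weight is

$$R(c)=\left[\Bigl(1+\frac{w^2}{c+2w}\Bigr)^m-1\right]^{-1}.$$

Let $s=R(q)$ and $t=R(\beta)$. Since $\beta<q$, we have $s\to0$ and $t/s\to0$ as $m\to\infty$.

Now sum over the state of $uv$ and over which bundles are crossed, including the weights of the clusters of $u$ and $v$ when these miss $x$. The crossed weights cancel from $\rho$, leaving $\rho=ZZ_{AB}/Z_A^2$, where

$$\begin{aligned}
Z&=1+w+2(q+w)s+q(q+w)s^2,\\
Z_A&=1+w+(q+w)s+(\beta+w)t+\beta(q+w)st,\\
Z_{AB}&=1+w+2(\beta+w)t+\beta(\beta+w)t^2.
\end{aligned}$$

The constant and linear terms of $Z_A^2$ and $ZZ_{AB}$ agree, and

$$Z_A^2-ZZ_{AB}=(1-q)\,w\,(q+w)\,s^2+O(st).$$

We may therefore fix $m$ with $\rho<1$.

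Let $G$ consist of $n$ copies of $H$ sharing only $x$. Since $k(\eta)-1$ is additive over the copies, their spin configurations are independent given $\sigma_x=1$, each with the same conditional law as on $H$. Let $A^*$ be the increasing event that $\sigma_x=1$ and $A$ holds in every copy, and define $B^*$ similarly. Then

$$\frac{\Pr(A^*B^*)}{\Pr(A^*)\Pr(B^*)}=\frac{\rho^n}{\alpha},$$

which is less than $1$ for large $n$. $\square$

**C.** Returning to $q\ge1$, one may also add a lowest value. Fix $z\ne x$, condition on $x$ and $z$ lying in different clusters, and redefine $\tau$ to be $-2$ on the cluster of $z$. The same induction shows that $\tau$ is still PA. Edges joining $x$ to $z$ are closed and can be deleted. For any other edge $xy$, (3) holds once we set $h=0$ on $\{\tau_y=-2\}$, which keeps $h$ increasing. When no edge meets $x$, we apply Theorem 2 to $G-x$ with root $z$ and signs reversed.

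In particular, given that the clusters of $x$ and $z$ are distinct, any two functions that increase with the vertex set of the first and decrease with that of the second are positively correlated. This is a case of the inequality of van den Berg, Häggström and Kahn [1, Theorem 2.1], whose proof for general $q\ge1$ uses a Markov chain.

Finally, Kahn [7] has shown that a PA measure need not be an increasing image of finitely many independent Bernoulli variables. Does every fractional fuzzy Potts measure with $q\ge1$ have such a representation? Our induction does not provide one.
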